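\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dx}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\I}{\mathcal I_r}
\newcommand{\J}{\mathcal J_r}
\newcommand{\one}{\mathbf 1}

\title{A short proof of convergence for a signed particle approximation of fractional scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jourdain and Roux proved that an Euler scheme for signed particles driven by $\alpha$-stable processes converges to the solution of a fractional or inviscid scalar conservation law. We give one short proof of their three convergence theorems. We subtract from the empirical cumulative distribution function its stochastic convolution, which a Fourier computation shows to be small, uniformly in the viscosity. What remains satisfies the entropic inequalities path by path, up to a vanishing error, because the drift step of the particles is close to Brenier's transport-collapse step. Crossings of particles never have to be controlled. As a result, the threshold below which particles of opposite signs are killed may vanish at any rate, and the killing may be omitted.
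\end{abstract}

\section*{Introduction}

This note concerns the approximation by stochastic particles of the conservation law
\begin{equation}\label{eq:law}
\partial_tv+\sigma^\alpha(-\Delta)^{\frac\alpha2}v+\partial_xA(v)=0,\qquad(t,x)\in\R_+\times\R,
\end{equation}
with $0<\alpha\leq2$, $A\in\mathcal C^1(\R)$ and $\sigma\geq0$. The value $\sigma=0$ gives the inviscid law. The initial condition is $v_0=H*u_0$, where $H=\one_{[0,\infty)}$ and $u_0$ is a signed measure whose total variation $|u_0|$ is a probability measure. An affine change of the unknown puts any nonconstant datum of bounded variation in this form. Formally, $\partial_xv$ is transported at speed $A'(v)$ and diffused by a stable process. This suggests representing it by $N$ particles, whose signs are given by the density $\gamma=\dx u_0/\dx|u_0|\in\{\pm1\}$ at their starting points.

For $\alpha=2$, fixed $\sigma>0$ and monotone data, rates of convergence are proved in \cite{BT,BJ}. In continuous time, the viscous and inviscid limits are studied in \cite{J} for $\alpha=2$, with a killing of colliding particles of opposite signs, and in \cite{JMW} for $1<\alpha<2$. Jourdain and Roux \cite{JR} treat the Euler scheme for all $\alpha$, with constant or vanishing viscosity. To obtain the entropic inequalities, they build an auxiliary system in which small and large jumps act at different times, with a cutoff depending on $N$. They prove tightness on a space of killed paths, follow the entropy through every jump, and use the killing together with exponential estimates to exclude the crossings that contribute with the wrong sign.

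The proof below needs none of these steps. It rests on two observations. First, whatever crossings occur, the drift step is close to the transport-collapse operator of Brenier \cite{B} and Giga and Miyakawa \cite{GM}, which dissipates entropy. Second, the noise can be subtracted from the scheme. Since the total variation is bounded, the resulting error in the entropic inequality is controlled by the supremum norm of what was subtracted, and this norm is small.

Several ingredients are borrowed. The entropic inequality for transport-collapse is Brenier's, and we reprove it; see \cite{BBL} for the Lagrangian form of this scheme with monotone data. Subtracting a stochastic convolution is a standard device for stochastic partial differential equations \cite{DDT}, and such convolutions appear in mild formulations of particle systems \cite{BC,BJ}. The diffusion step is handled as in the splitting arguments of \cite{DGV,A}, and symmetrization comes from empirical process theory \cite{VW}. The bound on the cost of the killing is already used in \cite{JR}. Apart from textbook facts, the only results we use without proof are the well-posedness theorems for \eqref{eq:law}, on which \cite{JR} also relies to define the limit.

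Section~\ref{sec:part} describes the particles and Section~\ref{sec:sol} the solutions of \eqref{eq:law}. The convergence theorems are stated and proved in Section~\ref{sec:res}. We write $K$ for deterministic constants that may depend on the data, the time horizon and the test functions, but not on $N$ or on the index of the time step.

\section{The particle approximation}\label{sec:part}

Throughout, the time step $h=h_N>0$, the killing threshold $\varepsilon_N\geq0$ and the diffusion coefficient $\sigma_N>0$ satisfy
$$h_N\to0,\qquad\varepsilon_N\to0,\qquad\sigma_N\to\sigma\geq0.$$
Set $t_k=kh$, $\tau_t=h\lfloor t/h\rfloor$ and $a=\sup_{[-1,1]}|A'|$. The index $N$ is often omitted.

Let $(X_0^i)$ be random variables with law $|u_0|$ and $(L^i)$ be copies of a L\'evy process $L$ with $\E e^{\ii\xi L_t}=e^{-t|\xi|^\alpha}$, all independent. Particle $i$ has sign $\gamma_i=\gamma(X_0^i)$. Let $\mathcal F_k$ be the $\sigma$-field generated by the $X_0^i$ and by the $L^i$ up to time $t_k$.

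Start from $I_{-1}=\{1,\dots,N\}$. At each time $t_k$, $k\geq0$, some disjoint pairs are removed from $I_{k-1}$, each made of two particles with opposite signs at distance at most $\varepsilon_N$. The set of survivors is $I_k$. We allow any $\mathcal F_k$-measurable choice of pairs. This includes the rule of \cite{JR}, which repeatedly removes the leftmost such pair of neighbours, and also the rule that removes nothing. For $t\in[t_k,t_{k+1})$ we set
$$V_t=V_t^N=\frac1N\sum_{i\in I_k}\gamma_iH(\cdot-X_t^i),$$
where the survivors move on $[t_k,t_{k+1}]$ according to
$$X_t^i=X_{t_k}^i+(t-t_k)A'\big(V_{t_k}(X_{t_k}^i)\big)+\sigma_N(L_t^i-L_{t_k}^i).$$
The function $V^N_t$ is denoted by $H*\tilde\mu_t^N$ in \cite{JR}. Its supremum norm and its total variation are at most $1$. Since $L_h$ has a density, almost surely the survivors have distinct positions at every time $t_k$ with $k\geq1$.

We also need the state just before the killing, and the state obtained by applying the drift alone:
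$$V_{t_k}^-=\frac1N\sum_{i\in I_{k-1}}\gamma_iH(\cdot-X_{t_k}^i),\qquad
D_k=\frac1N\sum_{i\in I_k}\gamma_iH(\cdot-Y_k^i),$$
where $Y_k^i=X_{t_k}^i+hA'(V_{t_k}(X_{t_k}^i))$. We have $\|H(\cdot-x)-H(\cdot-y)\|_1=|x-y|$, and at most $N/2$ pairs are ever removed. Therefore
\begin{equation}\label{eq:L1}
\|D_k-V_{t_k}\|_1\leq ah,\qquad\sum_{k\geq0}\|V_{t_k}-V_{t_k}^-\|_1\leq\varepsilon_N.
\end{equation}

\section{Notions of solution}\label{sec:sol}

For $r>0$, write $-(-\Delta)^{\frac\alpha2}=\I+\J$. If $\alpha=2$, we take $\I=\partial_x^2$ and $\J=0$. If $\alpha<2$, the L\'evy measure of $L$ is $c_\alpha|y|^{-1-\alpha}\dx y$, and we take
\begin{align*}
\I f(x)&=c_\alpha\int_{|y|\leq r}\frac{f(x+y)-f(x)-yf'(x)}{|y|^{1+\alpha}}\dx y,\\
\J f(x)&=c_\alpha\int_{|y|>r}\frac{f(x+y)-f(x)}{|y|^{1+\alpha}}\dx y.
\end{align*}
A \emph{test} consists of a number $r>0$, a smooth convex function $\eta$, a primitive $\psi$ of $\eta'A'$, and a smooth function $g\geq0$ with compact support in $[0,\infty)\times\R$. Given a test and a bounded function $f$, set
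$$\Phi_t^\sigma(f)=\int_\R\Big(\eta(f)\,(\partial_tg_t+\sigma^\alpha\I g_t)+\sigma^\alpha\eta'(f)\,(\J f)\,g_t\Big).$$
A function $v\in\LL^\infty((0,\infty)\times\R)$ is an \emph{entropy solution} of \eqref{eq:law} if, for every test,
\begin{equation}\label{eq:entropy}
\int_\R\eta(v_0)g_0+\int_0^\infty\Big(\Phi_t^\sigma(v_t)+\int_\R\psi(v_t)\partial_xg_t\Big)\dx t\geq0.
\end{equation}
It is a \emph{weak solution} if \eqref{eq:entropy} holds for the tests with $\eta(x)=\pm x$ and $\psi=\pm A$. As $\J$ is symmetric, this is the usual weak formulation. Up to a rescaling of $r$, these are the definitions used in \cite{JR}.

For $v_0$ and $A$ as in the introduction, the following results are known.
\begin{itemize}
\item If $\sigma=0$, there is a unique entropy solution \cite{K}.
\item If $\sigma>0$ and $0<\alpha\leq1$, there is a unique entropy solution \cite{A}.
\item If $\sigma>0$ and $1<\alpha\leq2$, there is a unique weak solution \cite{J,JMW}.
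\end{itemize}

We shall only check \eqref{eq:entropy} for functions with values in $[-1,1]$. We may thus cut off $\eta''$ outside this interval, and \emph{from now on all tests have $\eta'$ and $\eta''$ bounded}.

We work with the norm $\|f\|_\rho=\int_\R|f|\rho$, where $\rho(x)=(1+|x|)^{-1-\alpha/2}$. Note that $(1+x^2)^{-1}\leq2\rho(x)$. If $f$ is bounded and $|\tilde f|\leq1$, then
\begin{equation}\label{eq:Lip}
|\Phi_t^{\sigma_N}(f)-\Phi_t^\sigma(\tilde f)|\leq K\big(\|f-\tilde f\|_\rho+|\sigma_N^\alpha-\sigma^\alpha|\big).
\end{equation}
For the first term of $\Phi$, this holds because $\eta$ is Lipschitz continuous and $\partial_tg$, $\I g$ are bounded with compact support. For the second, write
$$\eta'(f)\J f-\eta'(\tilde f)\J\tilde f=\eta'(f)\J(f-\tilde f)+\big(\eta'(f)-\eta'(\tilde f)\big)\J\tilde f,$$
and use $\|\J\tilde f\|_\infty\leq K$ and $\int_{|y|>r}g_t(x-y)|y|^{-1-\alpha}\dx y\leq K\rho(x)$.

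\section{Statement of the results}\label{sec:res}

\begin{theo}\label{theo:entropy}
Suppose that $\sigma=0$ or $\alpha\leq1$, and that $\log(1/h_N)=o(\sqrt N)$. Let $v$ be the entropy solution of \eqref{eq:law}. Then, for all $T>0$,
\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\int_0^T\E\|V_t^N-v_t\|_{\LL^1\left(\frac{\dx x}{1+x^2}\right)}\dx t=0.
\end{equation}
\end{theo}

\begin{theo}\label{theo:weak}
Suppose that $\sigma>0$ and $\alpha>1$. Let $v$ be the weak solution of \eqref{eq:law}. Then \eqref{eq:conv} holds for all $T>0$.
\end{theo}

Theorem~\ref{theo:entropy} contains Theorem 3.1 of \cite{JR} (constant viscosity, $\alpha\leq1$) and Theorem 3.2 of \cite{JR} (vanishing viscosity, any $\alpha$). Indeed, both assume $N^{-\lambda}\leq4ah_N$ for some $\lambda>0$, so that $\log(1/h_N)=O(\log N)$. Their other conditions, which bound $\varepsilon_N$ from below in terms of $h_N$, $N$ and $\sigma_N$, are not needed. Theorem~\ref{theo:weak} contains Theorem 3.3 of \cite{JR}.

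The assumption $\sigma_N>0$ is implicit in \cite{JR}, whose proof uses the density of the increments. It cannot be dropped: if $\sigma_N=0$ and $u_0=\delta_0$, all the particles travel together and cannot form a rarefaction wave.

\medskip

We now remove the noise from the scheme. Let $P_tf(x)=\E f(x-\sigma_NL_t)$, so that $\E(V_{t_{k+1}}^-|\mathcal F_k)=P_hD_k$. Define the noise of one step, and its stochastic convolution, by
$$M_{k+1}=V_{t_{k+1}}^--P_hD_k,\qquad Z_0=0,\qquad Z_{k+1}=P_hZ_k+M_{k+1},$$
and set
$$W_t=P_{t-t_k}(D_k-Z_k)\quad\text{for }t\in[t_k,t_{k+1}),\qquad W_{0-}=V_0^-.$$
Between the grid times, $W$ is a smooth bounded solution of
\begin{equation}\label{eq:heat}
\partial_tW=-\sigma_N^\alpha(-\Delta)^{\frac\alpha2}W.
\end{equation}
Since $P_h(D_k-Z_k)=V_{t_{k+1}}^--Z_{k+1}$, its jumps are given by
\begin{equation}\label{eq:jump}
W_{t_k-}=V_{t_k}^--Z_k,\qquad W_{t_k}=D_k-Z_k.
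\end{equation}
Thus $W$ undergoes the killing and the drift of the particles, but the exact diffusion in place of their random steps. The next lemma shows that we have subtracted little.

\begin{lem}\label{lem:noise}
For all $k\geq1$,
$$\E\|Z_k\|_\infty\leq K\frac{1+\log k}{\sqrt N},\qquad\text{and, if $\alpha>1$,}\quad\E\|Z_k\|_2^2\leq K\frac{\sigma_Nt_k^{1/\alpha}}N.$$
\end{lem}

The other ingredient is a pathwise entropic inequality. Let $\omega_N$ be the supremum of $|A'(s)-A'(s')|$ over $s,s'\in[-1,1]$ with $|s-s'|\leq1/N$. It tends to $0$.

\begin{prop}\label{prop:entropy}
Almost surely, for all $T>0$ and every test with $g$ supported in $[0,T)\times\R$,
\begin{multline}\label{eq:approx}
\int_\R\eta(V_0^-)g_0+\int_0^T\Big(\Phi_t^{\sigma_N}(W_t)+\int_\R\psi(V_{\tau_t})\partial_xg_t\Big)\dx t\\
\geq-K\Big(h+\varepsilon_N+\omega_N+\|\eta''\|_\infty\,h\sum_{t_k<T}\|Z_k\|_\infty\Big).
\end{multline}
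\end{prop}

These two statements are proved in Sections~\ref{sec:prop} and~\ref{sec:lemmas}. Let us first deduce the theorems from them.

\begin{proof}[Proof of Theorems \ref{theo:entropy} and \ref{theo:weak}]
Take $p=\infty$ for Theorem~\ref{theo:entropy} and $p=2$ for Theorem~\ref{theo:weak}.

\smallskip\noindent\emph{1. Reduction to a fixed outcome.} We claim that $\E R_N(T)\to0$, where
$$R_N(T)=\|V_0^--v_0\|_\rho+h\sum_{t_k<T}\|Z_k\|_p+\int_0^T\big(\|V_t-V_{\tau_t}\|_\rho+\|W_t-V_{\tau_t}\|_\rho\big)\dx t.$$
The first term has expectation at most $K/\sqrt N$, because $V_0^-(x)$ is the average of $N$ independent variables in $[-1,1]$ with mean $v_0(x)$. The second is handled by Lemma~\ref{lem:noise}. For the integral, note that $\|H(\cdot-x)-H(\cdot-y)\|_\rho\leq K(1\wedge|x-y|)$. Hence, for $t\in[t_k,t_{k+1})$,
$$\E\|V_t-V_{t_k}\|_\rho+\E\|P_{t-t_k}D_k-V_{t_k}\|_\rho\leq K\,\E\big(1\wedge(ah+\sigma_Nh^{1/\alpha}|L_1|)\big)\to0.$$
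Moreover $\|P_{t-t_k}Z_k\|_\rho\leq K\|Z_k\|_p$, and the claim follows.

Every subsequence thus has a further subsequence along which, almost surely, $R_N(T)\to0$ for all $T$. Fix an outcome for which this holds, and for which \eqref{eq:approx} holds for all $N$. By bounded convergence, it is enough to prove that $V^N\to v$ in $\LL^1((0,T)\times\R,\rho\,\dx x\dx t)$ for all $T$, for this outcome and along this subsequence. We do so by compactness and uniqueness.

\smallskip\noindent\emph{2. Compactness.} Let $\phi\in\mathcal C_c^\infty(\R)$, so that $|(-\Delta)^{\frac\alpha2}\phi|\leq K\rho$. By \eqref{eq:heat}, \eqref{eq:jump} and \eqref{eq:L1}, the variation of $t\mapsto\int_\R W_t\phi$ on $[0,T]$ is at most
$$K\int_0^T\|W_t\|_\rho\dx t+\|\phi\|_\infty(aT+\varepsilon_N)\leq K(1+R_N(T)).$$
Also $|W_0|\leq1$. By Helly's theorem and a diagonal argument, any subsequence has a further one along which $\int_\R W_t\phi$ converges for all $t$ and all $\phi$ in a countable subset of $\mathcal C_c^\infty(\R)$ dense in $\LL^1(\R)$. We may also assume that $\|V_t-W_t\|_\rho\to0$ for almost every $t$.

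For such a $t$, the sequence $(V_t^N)_N$ has at most one limit point for $\|\cdot\|_\rho$. It is also relatively compact, by Helly's theorem in the space variable, so it converges. By dominated convergence, $V^N$ converges in $\LL^1((0,T)\times\R,\rho\,\dx x\dx t)$, for all $T$, to some $\bar v$ with $|\bar v|\leq1$. Since $R_N(T)\to0$, the functions $W_t$ and $V_{\tau_t}$ have the same limit.

\smallskip\noindent\emph{3. Identification of the limit.} By \eqref{eq:Lip}, the left-hand side of \eqref{eq:approx} converges to that of \eqref{eq:entropy}, written for $\bar v$ with initial condition $v_0$. If $p=\infty$, the right-hand side tends to $0$ for every test, so $\bar v$ is an entropy solution. If $p=2$, it tends to $0$ for $\eta(x)=\pm x$, because then $\eta''=0$, so $\bar v$ is a weak solution. In both cases, uniqueness gives $\bar v=v$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:entropy}}\label{sec:prop}

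The drift step is described by the following deterministic lemma.

\begin{lem}\label{lem:drift}
If the positions $(X_{t_k}^i)_{i\in I_k}$ are distinct, then for every test
$$\int_\R\big(\eta(D_k)-\eta(V_{t_k})\big)g_{t_k}\leq h\int_\R\psi(V_{t_k})\partial_xg_{t_k}+Kh(h+\omega_N).$$
\end{lem}

Almost surely, the lemma applies to all $k\geq1$. For $k=0$ positions may coincide, but by \eqref{eq:L1} the same inequality holds with the error term $Kh$.

Let $G(t)=\int_\R\eta(W_t)g_t$. Between the grid times, convexity gives $\eta'(W_t)\I W_t\leq\I(\eta(W_t))$. By \eqref{eq:heat} and the symmetry of $\I$, it follows that
$$G'(t)\leq\Phi_t^{\sigma_N}(W_t).$$
At the grid times we use the following bound, valid for all real $b$, $c$ and $z$:
$$\eta(c-z)-\eta(b-z)=\int_b^c\eta'(s-z)\dx s\leq\eta(c)-\eta(b)+\|\eta''\|_\infty|z||c-b|.$$
Take $b=V_{t_k}(x)$, $c=D_k(x)$ and $z=Z_k(x)$. Since $\eta$ is Lipschitz continuous, \eqref{eq:jump} and \eqref{eq:L1} yield
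\begin{align*}
G(t_k)-G(t_k-)\leq{}&\int_\R\big(\eta(D_k)-\eta(V_{t_k})\big)g_{t_k}\\
&+Kh\|\eta''\|_\infty\|Z_k\|_\infty+K\|V_{t_k}-V_{t_k}^-\|_1.
\end{align*}
Now insert these estimates and Lemma~\ref{lem:drift} into the identity
$$0=G(0-)+\int_0^TG'(t)\dx t+\sum_{t_k<T}\big(G(t_k)-G(t_k-)\big).$$
The killing terms add up to at most $K\varepsilon_N$ by \eqref{eq:L1}. The sum $h\sum_{t_k<T}\int_\R\psi(V_{t_k})\partial_xg_{t_k}$ differs from $\int_0^T\int_\R\psi(V_{\tau_t})\partial_xg_t\,\dx t$ by at most $Kh$. This proves \eqref{eq:approx}.\qed

\subsection{Proofs of Lemmas \ref{lem:noise} and \ref{lem:drift}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Let $f$ have bounded variation and vanish at $\pm\infty$, and let $\theta(\xi)=\int_\R e^{\ii\xi x}\dx f(x)$. Then
\begin{equation}\label{eq:Fourier}
\|f\|_\infty\leq\frac1{2\pi}\int_\R\frac{|\theta(\xi)|}{|\xi|}\dx\xi,\qquad\|f\|_2^2\leq\frac1{2\pi}\int_\R\frac{|\theta(\xi)|^2}{\xi^2}\dx\xi.
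\end{equation}
Indeed, when the first (respectively second) integral is finite, the inverse Fourier transform of $\ii\theta(\xi)/\xi$ vanishes at infinity (respectively lies in $\LL^2$). It has the same distributional derivative as $f$, so it equals $f$.

Each $Z_k$ is such a function. Let $\theta_k$ be the corresponding transform, and put $q=e^{-h\sigma_N^\alpha|\xi|^\alpha}$. The recursion defining $Z$ reads
$$\theta_{k+1}=q\,\theta_k+\frac1N\sum_{j\in I_k}\gamma_je^{\ii\xi Y_k^j}\Big(e^{\ii\xi\sigma_N(L^j_{t_{k+1}}-L^j_{t_k})}-q\Big).$$
Given $\mathcal F_k$, the terms of the sum are independent and centred, with variance $1-q^2$ whatever the positions of the particles. Hence $\E|\theta_{k+1}|^2\leq q^2\,\E|\theta_k|^2+(1-q^2)/N$, and by induction
$$\E|\theta_k(\xi)|^2\leq\frac{1-q^{2k}}N\leq\frac{1\wedge(2t_k\sigma_N^\alpha|\xi|^\alpha)}N.$$
For $\alpha>1$, integrating against $\xi^{-2}\dx\xi$ gives the $\LL^2$ estimate.

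For any $\alpha$, apply the first bound in \eqref{eq:Fourier} to $P_hZ_k$, whose transform is $q\theta_k$. The change of variable $s=h\sigma_N^\alpha|\xi|^\alpha$ gives, for $k\geq1$,
$$\E\|P_hZ_k\|_\infty\leq\frac1{\pi\alpha\sqrt N}\int_0^\infty e^{-s}\big(1\wedge\sqrt{2ks}\big)\frac{\dx s}s\leq\frac{4+\log k}{\pi\alpha\sqrt N},$$
where we split the integral at $1/k$ and at $1$.

Since $Z_{k+1}=P_hZ_k+M_{k+1}$ and $Z_0=0$, it remains to show that $\E\|M_{k+1}\|_\infty\leq4/\sqrt N$ for $k\geq0$. We argue conditionally on $\mathcal F_k$. The functions $F_j=\gamma_jH(\cdot-X^j_{t_{k+1}})$, $j\in I_k$, are then independent, and $NM_{k+1}=\sum_j(F_j-\E F_j)$. Let $(\tilde F_j)$ be an independent copy of $(F_j)$, and let $(\beta_j)$ be independent uniform signs. By Jensen's inequality and the symmetry of $F_j-\tilde F_j$,
$$N\,\E\|M_{k+1}\|_\infty\leq\E\Big\|\sum_j\beta_j(F_j-\tilde F_j)\Big\|_\infty\leq2\,\E\Big\|\sum_j\beta_jF_j\Big\|_\infty.$$
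Once the positions are fixed and sorted, the values of $\sum_j\beta_jF_j$ are partial sums of a simple random walk with at most $N$ steps. By Doob's inequality, the last expectation is at most $2\sqrt N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Write $f=V_{t_k}$, $g=g_{t_k}$ and $x_i=X_{t_k}^i$. The transport-collapse operator moves each level set $\{f>s\}$ at speed $A'(s)$ and stacks the results:
$$\mathcal Tf(x)=-1+|E_x|,\qquad E_x=\{s\in[-1,1]:f(x-hA'(s))>s\},$$
where $|E_x|$ denotes the Lebesgue measure of $E_x$.

We first compare $\mathcal Tf$ with $D_k$. Let $S_i$ be the interval with endpoints $f(x_i-)$ and $f(x_i)$. It has length $1/N$, since the positions are distinct. For $s\notin\frac1N\mathbb Z$,
$$\one_{f(x)>s}=\one_{s<0}+\sum_{i\in I_k}\gamma_i\one_{S_i}(s)H(x-x_i),$$
because both sides are right-continuous step functions of $x$ with the same jumps and the same value near $-\infty$. Replacing $x$ by $x-hA'(s)$ and integrating over $s\in[-1,1]$, we get
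$$\mathcal Tf(x)=\sum_{i\in I_k}\gamma_i\int_{S_i}H\big(x-x_i-hA'(s)\big)\dx s.$$
The same expression with $A'(f(x_i))$ in place of $A'(s)$ is $D_k(x)$. Consequently
\begin{equation}\label{eq:TC}
\|\mathcal Tf-D_k\|_1\leq h\,\omega_N.
\end{equation}

Next, since $\eta'$ is nondecreasing,
$$\eta(\mathcal Tf(x))-\eta(-1)=\int_{-1}^{-1+|E_x|}\eta'(s)\dx s\leq\int_{E_x}\eta'(s)\dx s.$$
Subtract $\eta(f(x))-\eta(-1)=\int_{-1}^{f(x)}\eta'$ and integrate against $g\geq0$. After translating $x$ by $hA'(s)$ in the term containing $E_x$, we obtain
\begin{align*}
\int_\R\big(\eta(\mathcal Tf)-\eta(f)\big)g&\leq\int_\R\int_{-1}^{f(x)}\eta'(s)\big(g(x+hA'(s))-g(x)\big)\dx s\,\dx x\\
&\leq h\int_\R\big(\psi(f)-\psi(-1)\big)g'+Kh^2,
\end{align*}
by Taylor's formula for $g$. As $\int_\R g'=0$ and $\eta$ is Lipschitz continuous, this inequality and \eqref{eq:TC} prove the lemma.
\end{proof}

\end{document}
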